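\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newenvironment{pf}[1][Proof]{\noindent\textit{#1.}\ }{$\quad\Box$\par\vspace{.2cm}}
\newcommand{\Rem}[2]{\noindent{\bf Remark #1} {#2}\par\vspace{.2cm}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pa}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}

\title{Flexibility of surfaces of finite type\\ with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

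\begin{document}
\maketitle

\section*{Introduction}
We study the bendings of a compact domain $S$, with nonempty boundary, in a $C^\infty$ surface of $\R^3$ with nonnegative curvature. The surface is assumed to be of \emph{finite type}: no straight line has contact of infinite order with it. Our main result (Theorem 4.1) is that $S$ is flexible in the class $C^k$ for every $k\in\Z^+$. More precisely, if $R$ is the position vector of $S$, there are continuous families of $C^k$ immersions
\[
R_t=R+tU+o(t)\qquad\text{with}\qquad dR_t^2=dR^2 ,
\]
where $U$ ranges over an infinite dimensional space of nontrivial infinitesimal bendings. The topology of $S$ is arbitrary, and the curvature may vanish along curves and at boundary points. For instance, a real analytic closed convex surface becomes flexible as soon as a disc is removed from it. We also show that the hypothesis of finite type cannot be omitted. There is a $C^\infty$ convex surface, with positive curvature except at one point, that has no nontrivial infinitesimal bending of class $C^{1,\alpha}$ for any $\alpha>0$ (Theorem 4.2).

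The classical theory is surveyed in \cite{Sab1}. For the extension of infinitesimal bendings to bendings when the curvature is positive see \cite{Is}, and for bendings among convex surfaces that need not be smooth see \cite{Po}. Meziani \cite{Mez} constructed $C^k$ infinitesimal bendings of simply connected surfaces whose curvature is positive except at finitely many interior planar points, and deduced that there are isometric noncongruent pairs near $S$. De Lessa Victor and Meziani \cite{LM} obtained, for such surfaces, infinitesimal bendings of any finite order, that is, deformations preserving the metric up to $o(t^m)$. They also treated certain homogeneous and model graphs. In both papers the treatment of isolated planar points uses that the leading Taylor term of the surface has a definite Hessian away from the origin. This condition implies finite type and is much more restrictive. It is not among the stated hypotheses of Theorem 3.1 in the arXiv version of \cite{Mez}, and Theorem 4.2 shows that this statement, read literally, fails for $k\ge2$. Rigidity near a planar point in the analytic and $C^\infty$ classes was studied in \cite{Ef}, \cite{EU}, \cite{Us}, \cite{Sab2}. Because of this phenomenon, our result cannot hold with $k=\infty$.

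The complex structure of the asymptotic directions, on which \cite{Mez} and \cite{LM} rely, degenerates along parabolic curves. We use instead that the bending equations are subelliptic away from the planar points, with the energy methods of \cite{KN} and \cite{OR}. Near a planar point we rescale, and work in weighted spaces whose exponent avoids a discrete set, in the manner of \cite{Ko}. The exact bendings come from a Nash--Moser iteration \cite{Mo}. As in Lin's local embedding theorem \cite{Lin}, the sign of the linearized operator must be protected during the iteration. We do this by aiming, at each step, at a metric of slightly larger curvature.

\section{Structure of surfaces of finite type}
In this section we describe the surface near its planar and parabolic points, and we reduce to the case of positive curvature near the boundary.

Let $R:\Sigma\to\R^3$ be a $C^\infty$ immersion of a connected surface without boundary, with metric $g=dR^2$, second fundamental form $h$, and curvature $K\ge0$. Let $P=\{h=0\}$ be the set of planar points. A small piece of $\Sigma$ is a graph $z=f(x)$, $x=(x_1,x_2)$, with $\det D^2f\ge0$. We assume that $\Sigma$ is of finite type. This means that, for all $x$ and all $v\neq0$,
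\begin{equation}\label{ft}
t\mapsto D^2f(x+tv)(v,v)\quad\text{does not vanish to infinite order at } t=0 .
\end{equation}
We write $\cof A$ for the cofactor matrix of $A$, and $A:B=\sum A^{ij}B_{ij}$.

\begin{lem}\label{convex}
If $f$ is defined on a disc, then $f$ or $-f$ is convex.
\end{lem}

\begin{pf}
Since $|D^2f|\le|\Delta f|$, both $D^2f$ and $\Delta f$ vanish to the same order at each point, and this order is finite. So the closures $E_\pm$ of $\{\pm\Delta f>0\}$ cover the disc. Suppose that both are nonempty. Choose $q\in E=E_+\cap E_-$ where the order $l\ge1$ of $\Delta f$ is smallest. Some derivative of $\Delta f$ of order $l-1$ vanishes on $E$ and has nonzero differential at $q$. Hence, near $q$, the set $E$ lies in a smooth arc $\Gamma$. Each side of $\Gamma$ lies in exactly one of $E_\pm$, and the two sides lie in different ones because $q\in E$. Thus $E=\Gamma$ near $q$. After subtracting an affine function we have $f=\pm\omega^{l+2}$, with $\omega$ a defining function of $\Gamma$. Then
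\[
\det D^2f=(l+2)^2(l+1)\,\omega^{2l+1}(\cof D^2\omega)(\nabla\omega,\nabla\omega)+O(\omega^{2l+2}).
\]
This changes sign unless the curvature of $\Gamma$ vanishes identically. So $\Gamma$ is a segment on which $f$ is affine, contrary to (\ref{ft}).
\end{pf}

From now on the $z$-axis is oriented so that $f$ is convex. The following normal form is the two dimensional case of a result of Schulz \cite{Sch}.

\begin{prop}\label{normal}
Suppose that $f(0)=0$ and $\nabla f(0)=0$. After a rotation of the $x$-plane there are integers $2\le m\le n$ such that, with $\tau_\lam x=(\lam^{1/m}x_1,\lam^{1/n}x_2)$,
\[
f_\lam:=\lam^{-1}f\circ\tau_\lam\longrightarrow f_0\quad\text{in } C^\infty_{\rm loc}(\R^2)\text{ as }\lam\to0 .
\]
Here $f_0$ is a convex polynomial of finite type, $f_0\circ\tau_\lam=\lam f_0$, and $f_0$, $\nabla f_0$, $D^2f_0$ do not vanish on $\R^2\setminus0$. In particular $P$ is discrete.
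\end{prop}

\begin{pf}
The lowest homogeneous term of $f$, of degree $m$, is convex and nonnegative. Its zero set is therefore $\{0\}$ or a line, which we then take as the $x_2$-axis. Let $n$ be the order of $f(0,x_2)$. By convexity,
\[
0\le f(x)\le\tfrac12\big(f(2x_1,0)+f(0,2x_2)\big)\le C(|x_1|^m+|x_2|^n).
\]
So the Taylor series has no monomial $x_1^ix_2^j$ with $i/m+j/n<1$. Hence $f_\lam$ converges to a convex polynomial $f_0\ge0$, positive on the two axes away from $0$. If $m=n$, then $f_0>0$ on $\R^2\setminus 0$ by the choice of axes. If $m<n$, a zero off the axes would give a curved orbit of zeros, whose convex hull has interior points. This is impossible. Thus $f_0\ge c(|x_1|^m+|x_2|^n)$, so the polynomial $f_0$ is affine on no line, and $\nabla f_0\ne0$ away from $0$. Finally, differentiating $f_0\circ\tau_\lam=\lam f_0$ in $x$ and in $\lam$ shows that $D^2f_0(x)=0$ implies $\nabla f_0(x)=0$.
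\end{pf}

Near a point which is not planar we may assume that $f_{11}>0$. Set
\begin{equation}\label{XJ}
b=\frac{f_{12}}{f_{11}},\qquad X=\pa_2-b\,\pa_1,\qquad J=\frac{\det D^2f}{f_{11}^2}\ge0 .
\end{equation}
Then
\begin{equation}\label{form}
(\cof D^2f)(\nabla v,\nabla v)=f_{11}\big((Xv)^2+J(\pa_1v)^2\big).
\end{equation}

\begin{lem}\label{order}
At each such point, $X^lJ\neq0$ for some $l\ge0$.
\end{lem}

\begin{pf}
Otherwise $J$ vanishes to infinite order along the integral curve $\sigma$ of $X$ through the point. So does $\nabla J$, because $J\ge0$ implies $|\nabla J|^2\le CJ$. From $f_{12}=bf_{11}$, $f_{22}=(J+b^2)f_{11}$ and the equality of mixed derivatives we get $f_{11}Xb=\pa_1(f_{11}J)$. Hence $\sigma''=(-Xb,0)$ vanishes to infinite order, and $\sigma$ has infinite contact with its tangent line. Since $D^2f(\sigma',\sigma')=f_{11}J$, this contradicts (\ref{ft}).
\end{pf}

\begin{lem}\label{collar}
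Let $S\subset\Sigma$ be a compact connected domain with nonempty smooth boundary. We can shrink $\Sigma$ and modify $R$ outside $S$, preserving $K\ge0$ and finite type, so that the following holds. The surface $\Sigma$ is the interior of a compact surface, and there are connected smooth domains $M$, $M'$ (compact) and $\om$ (open), with nonempty boundaries, such that
\[
S\subset M\subset{\rm int}\,M',\qquad M'\subset\om\Subset\Sigma,\qquad K>0\ \text{ on }\ \Sigma\setminus{\rm int}\,M .
\]
In particular $P$ is finite.
\end{lem}

\begin{pf}
Enlarge $S$ slightly to a domain $M_0$ with $\pa M_0\cap P=\emptyset$. By Lemma \ref{order}, the set $\{K=0\}\setminus P$ lies in countably many smooth curves $\{X^{l-1}J=0,\ X^lJ\ne0\}$, and at each of its points $h$ has a single null direction. The $1$-jets of curves tangent to a null direction thus lie in countably many submanifolds of codimension two. By Thom's transversality theorem we may assume that the normal curvature of $\pa M_0$ never vanishes.

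Let $\xi$ be the signed distance to $\pa M_0$, positive outside $M_0$. Near $\pa M_0$ let $\mathbf n$ be the unit normal for which $h\ge0$. For small $\xi>0$ replace $R$ by $R+w(\xi)\mathbf n$, with $w(\xi)=e^{-1/\xi}$. The new second fundamental form is $h+w''d\xi^2+O(w')$. Its determinant is
\[
\det h+w''(\cof h)(\nabla\xi,\nabla\xi)+O(w')\ \ge\ cw''-Cw',
\]
which is positive for $0<\xi<4\xi_0$ if $\xi_0$ is small. The Taylor series on $\pa M_0$ are unchanged. We let $M$, $M'$, $\om$, $\Sigma$ be the unions of $M_0$ with the collars of widths $\xi_0$, $2\xi_0$, $3\xi_0$, $4\xi_0$.
\end{pf}

\section{Equations of the bending fields away from the planar points}
An \emph{infinitesimal bending} of an immersion $r$ is an $\R^3$-valued field $u$ with $dr\cdot du=0$. It is \emph{trivial} if $u=A\times r+B$ with constant vectors $A$ and $B$. We shall need the inhomogeneous equation $dr\cdot du=F$, where $F$ is a symmetric covariant $2$-tensor. We also need the adjoint operator, which is, up to sign,
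\[
\dv(T\,dr)=\pa_i(T^{ij}\pa_jr).
\]
Here $T$ is a symmetric contravariant tensor density, so that $\langle T,F\rangle=\int T:F\,dx$ does not depend on the coordinates.

For a graph $r=(x,f(x))$ put
\[
a=\cof D^2f,\qquad L=a^{ij}\pa_i\pa_j=\pa_ia^{ij}\pa_j,\qquad \mathcal CF=\pa_2^2F_{11}-2\pa_1\pa_2F_{12}+\pa_1^2F_{22}.
\]
With $u=(u_1,u_2,\zeta)$, the equation $dr\cdot du=F$ reads
\begin{equation}\label{strain}
\pa_iu_j+\pa_ju_i=2F_{ij}-f_i\zeta_j-f_j\zeta_i ,
\end{equation}
and it implies $L\zeta=-\mathcal CF$. Each second derivative of $u_1,u_2$ is a linear combination of first derivatives of the right side of (\ref{strain}). On a disc, the equation $\dv(T\,dr)=0$ is equivalent to
\begin{equation}\label{airy}
T=\cof D^2\phi,\qquad L\phi=0 .
\end{equation}

\begin{prop}\label{local}
Let $f$ be convex and of finite type, with $D^2f\ne0$, near a closed disc $\ov D$. Let $D'\Subset D$ be a disc. There are $N\ge4$ and $\eta,\ep_0>0$ such that the following holds, with constants independent of $r$, for every smooth $r$ with nonnegative curvature and $\|r-(x,f)\|_{C^N(D)}\le\eta$.
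\begin{enumerate}
\item[$1.$] If $u\in L^2(D)$ and $F=dr\cdot du$ is smooth, then $u$ is smooth and, for all integers $s\ge0$,
\[
\|u\|_{C^s(D')}\le C_s\Big(\|F\|_{C^{s+N}(D)}+(1+\|r\|_{C^{s+N}(D)})\big(\|F\|_{C^N(D)}+\|u\|_{L^2(D)}\big)\Big).
\]
\item[$2.$] Every smooth $T$ satisfies
\[
\|T\|_{H^{-2+\ep_0}(D')}\le C\big(\|\dv(T\,dr)\|_{L^2(D)}+\|T\|_{H^{-2}(D)}\big).
\]
\item[$3.$] Distribution solutions of $\dv(T\,dr)=0$ are smooth, and $\sup_{D'}|T|\le C\|T\|_{H^{-2}(D)}$.
\end{enumerate}
\end{prop}

\begin{pf}
Take the first two components of $r$ as coordinates. This change is $C^N$-close to the identity, and composition and inversion obey tame estimates \cite[II.2]{Ha}. So it is enough to treat graphs. We write $f$ again for the perturbed function. It is convex, since $\det D^2f\ge0$ and $\Delta f>0$. By Lemma \ref{order} and compactness, finitely many small neighborhoods cover $\ov D$, in each of which $|X^lJ|\ge c>0$ for some $l$. This persists for the perturbed function if $N$ is large and $\eta$ is small. Below, the disc is shrunk finitely many times without comment.

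\smallskip
\emph{Step 1.} For compactly supported $v$ we claim that
\begin{equation}\label{sub}
\|v\|_{H^{\ep_0}}^2\le C\,Q,\qquad Q=\int\big(a(\nabla v,\nabla v)+v^2\big).
\end{equation}
We may assume that $v$ is supported in one of the neighborhoods above and that $l\ge1$, the case $l=0$ being elliptic. On each integral curve of $X$, the set $\{J\le2\sigma\}$ has length at most $C\sigma^{1/l}$, and $\sup v^2\le C\int((Xv)^2+v^2)$. Let $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. By (\ref{form}), for $0<\sigma\le1$,
\[
\|\chi(J/\sigma)v\|_{L^2}\le C\sigma^{1/(2l)}Q^{1/2},\qquad \|(1-\chi(J/\sigma))v\|_{H^1}\le C\sigma^{-1}Q^{1/2}.
\]
Taking $\sigma=|y|^{2l/(2l+1)}$ gives $\|v(\cdot+y)-v\|_{L^2}\le C|y|^{1/(2l+1)}Q^{1/2}$. This proves (\ref{sub}) for $\ep_0<1/(2l+1)$.

The rows of $a$, viewed as vector fields, generate the same module as $X$ and $J\pa_1$, and $[X,w\pa_1]=(Xw+w\pa_1b)\pa_1$. So their iterated brackets span the tangent plane at every point. For a real operator with nonnegative principal matrix, this condition implies hypoellipticity (\cite[Ch.~II]{OR}, \cite[\S22.2]{Ho}). Thus $L$ is hypoelliptic.

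\smallskip
\emph{Step 2.} For smooth $\zeta$ and integers $s\ge0$ we claim that
\begin{equation}\label{scalar}
\|\zeta\|_{H^{s+\ep_0}(D')}\le C_sY,\qquad Y=\|L\zeta\|_{H^s(D)}+(1+\|a\|_{C^{s+2}(D)})\|\zeta\|_{L^2(D)} .
\end{equation}
Let $D_1\subset D_2$ be intermediate concentric discs whose radii differ by $\beta\le1$. For $|\alpha|=s$ put $v_\alpha=\pa^\alpha\zeta$. Then
\[
Lv_\alpha=\pa^\alpha L\zeta-\sum_p\alpha_p(\pa_pa):D^2\pa^{\alpha-e_p}\zeta+E_\alpha ,
\]
where the terms of $E_\alpha$ carry at least two derivatives on $a$. As $\|a\|_{C^2}$ is bounded, interpolation gives $\|E_\alpha\|_{L^2(D_2)}\le C(\|\zeta\|_{H^s(D_2)}+Y)$. Oleinik's inequality \cite[Lemma 1.7.1]{OR} says that, for $a\ge0$ of class $C^2$ and symmetric $W$, one has $|(\pa_pa):W|^2\le C\sum a^{ij}W_{iq}W_{jq}$ on compact subsets. So the square of the middle sum is at most $C\sum_{|\alpha'|=s}a(\nabla v_{\alpha'},\nabla v_{\alpha'})$.

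Now let $\chi$ be a cutoff equal to $1$ on $D_1$ and supported in $D_2$. Multiply by $\chi^2v_\alpha$, integrate by parts, and sum over $\alpha$. We get
\[
\sum_\alpha\int\chi^2a(\nabla v_\alpha,\nabla v_\alpha)\le C\beta^{-2}\|\zeta\|_{H^s(D_2)}^2+CY^2 .
\]
Applying (\ref{sub}) to $\chi v_\alpha$ and interpolating, we obtain, for some $A=A(s)$,
\[
\|\zeta\|_{H^{s+\ep_0}(D_1)}\le C\beta^{-1}\|\zeta\|_{H^s(D_2)}+CY\le\tfrac12\|\zeta\|_{H^{s+\ep_0}(D_2)}+C\beta^{-A}Y .
\]
Iterating along radii whose gaps decrease geometrically, with ratio close to $1$, gives (\ref{scalar}).

\smallskip
\emph{Step 3.} Part 1 follows from $L\zeta=-\mathcal CF$, hypoellipticity, (\ref{scalar}), the Sobolev inequality and (\ref{strain}). For part 2 let $G=\dv(T\,dr)$, so that
\[
\pa_iT^{ij}=G^j\quad(j=1,2),\qquad T:D^2f=G^3-G^1f_1-G^2f_2 .
\]
Solve the elliptic system $\dv(\nabla w+\nabla w^t)=(G^1,G^2)$ with zero boundary values, and put $T_1=\nabla w+\nabla w^t$. Then $\|T_1\|_{H^1}\le C\|G\|_{L^2}$ and $T-T_1=\cof D^2\phi$. By Ne\v cas' inequality, the affine part of $\phi$ can be chosen so that $\|\phi\|_{L^2}\le C\|T-T_1\|_{H^{-2}}$. Since $\|L\phi\|_{L^2}\le C\|G\|_{L^2}$, part 2 follows from (\ref{scalar}) with $s=0$. Part 3 follows in the same way from (\ref{airy}), hypoellipticity and (\ref{scalar}).
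\end{pf}

The next proposition continues solutions across the parabolic points. For related uniqueness theorems in two variables see \cite{Wa}.

\begin{prop}\label{ucp}
Let $W\subset\Sigma\setminus P$ be open and connected. A smooth solution in $W$ of $dR\cdot dU=0$, or of $\dv(T\,dR)=0$, that vanishes on a nonempty open set vanishes identically.
\end{prop}

\begin{pf}
By (\ref{strain}) and (\ref{airy}), it suffices to prove this for a solution of $L\phi=0$ on a disc where $f_{11}>0$. Let $O$ be the interior of $\{\phi=0\}$, and suppose that its boundary $\pa O$ in the disc is nonempty. Unique continuation for elliptic equations gives $J=0$ on $\pa O$. Choose $q\in\pa O$ where the first $l$ with $X^lJ\neq0$ is smallest. Near $q$ we have $\pa O\subset\Gamma=\{X^{l-1}J=0\}$. Take coordinates $(s,t)$ with $X=\pa_t$ and $\Gamma=\{t=0\}$. Each side of $\Gamma$ lies in $O$ or misses $\ov O$. Exactly one side, say $t<0$, lies in $O$, because $q\in\pa O$. Hence $\pa O=\Gamma$ near $q$, so $l=2j$ and $J$ is $t^{2j}$ times a positive function. By (\ref{form}) the equation becomes
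\[
\pa_t(a_0\phi_t)+\pa_t(t^{2j}a_1\phi_s)+\pa_s(t^{2j}a_1\phi_t)+\pa_s(t^{2j}a_2\phi_s)=0,\qquad a_0,a_2>0 .
\]
Let $Z=\pa_t+t^j\nu\,\pa_s$, where ${\rm Re}\,\nu=t^ja_1/a_0$, $|\nu|^2=a_2/a_0$ and ${\rm Im}\,\nu>0$. The function $w=\ov Z\phi$ vanishes to infinite order on $\Gamma$. For $t>0$ it satisfies
\[
|Zw|\le C(|\phi_t|+t^{j-1}|\phi_s|)\le C|w|/t .
\]
With $t'=t^{j+1}/(j+1)$ we have $Z=t^j(\pa_{t'}+\nu\pa_s)$, and $\nu$ is H\"older continuous in $(s,t')$. By the Korn--Lichtenstein theorem on isothermal coordinates and Kellogg's theorem on boundary regularity, $Z$ has a first integral $z=x+iy$ that is a $C^1$ diffeomorphism, in the variables $(s,t')$, of a half neighborhood of $q$ onto a half disc $\{|z|<c,\ y\ge0\}$. It sends $q$ to $0$ and $\Gamma$ into the real axis. There $|w_{\bar z}|\le C_0|w|/y$, and $w=O(y^A)$ for every $A$.

For $v$ with compact support in $y>0$, integration by parts gives Carleman's inequality
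\[
\tfrac12\int\Delta\Phi\,|v|^2e^{2\Phi}\le\int|v_{\bar z}|^2e^{2\Phi}.
\]
Take $\Phi=-A\log y+\sigma\psi$, with $A>4C_0^2$ fixed and $\psi={\rm Re}(iz-z^2)$. Then $\Delta\Phi=A/y^2$, and $\psi\le-|z|^2$ for $0\le y\le1/2$. The inequality extends to $v=\chi w$, where $\chi$ is a cutoff equal to $1$ near $0$, and it yields
\[
\int|\chi w|^2y^{-2A-2}e^{2\sigma\psi}\le C\int|\chi_{\bar z}w|^2y^{-2A}e^{2\sigma\psi}\le C'e^{-2\sigma c'}
\]
with $c'>0$. Letting $\sigma\to\infty$ gives $w=0$ near $0$. So $\phi=0$ near $q$, a contradiction.
\end{pf}

\section{Solvability across the planar points}
We now solve the linear equation globally, for $R$ and for nearby immersions, in spaces of fields that vanish to high order on $P$. The setting is that of Lemma \ref{collar}.

At each $p\in P$ use the coordinates of Proposition \ref{normal}. Cover the annulus $\{1/2\le f_0\le1\}$ by finitely many discs $B$ such that the closures of the doubled discs $2B$ miss the origin. For all small $\lam\in2^{\Z}$ we use the charts $\tau_\lam:2B\to\Sigma\setminus P$, in which
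\[
R\circ\tau_\lam=R(p)+\Lambda\,(x,f_\lam(x)),
\]
where $\Lambda$ is ${\rm diag}(\lam^{1/m},\lam^{1/n},\lam)$ followed by a fixed orthogonal matrix. We add finitely many ordinary graph charts, for which $\lam=1$ and $\Lambda$ is orthogonal. This gives charts $\psi_i:2B_i\to\Sigma\setminus P$, with scales $\lam_i$ and matrices $\Lambda_i$, such that the sets $\psi_i(B_i)$ are connected to, and cover, $\ov\om\setminus P$. Each chart meets a bounded number of others. For charts that meet, the ratios $\lam_i/\lam_j$, the matrices $\Lambda_i^{-1}\Lambda_j$ and the derivatives of the transition maps are uniformly bounded. There is a partition of unity $\chi_i$ on $\ov\om\setminus P$, subordinate to the $\psi_i(B_i)$, with uniformly bounded derivatives.

For an $\R^3$-valued field $U$ and a symmetric tensor $F$ put $U_i=\Lambda_i^tU\circ\psi_i$ and $F_i=\psi_i^*F$. Given $\mu\ge3$, define
\[
|U|_s=\sup_i\lam_i^{-\mu}\|U_i\|_{C^s},\qquad\|F\|_s=\sup_i\lam_i^{-\mu}\|F_i\|_{C^s},
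\]
the norms being taken over $B_i\cap\psi_i^{-1}(M)$. Let $\E$ and $\F$ be the Fr\'echet spaces of smooth fields and tensors on $M\setminus P$ for which all these norms are finite. Their elements are extended across $\pa M$, with support in $\om$, by a fixed linear operator bounded in every $C^s$.

Near $p\in P$, the derivatives of $U\in\E$ of order $j$ in the original coordinates are $O(f_0^{\,\mu-1-j/2})$. Therefore, extending by zero on $P$,
\begin{equation}\label{embed}
\E\subset C^k(M)\ \text{ continuously, if }\ \mu>1+k/2 .
\end{equation}
For $V\in\E$, the immersion $R+V$ is given in the chart $\psi_i$ by a constant plus $\Lambda_ir_i$, where $r_i$ is the graph of that chart plus $(\Lambda_i^t\Lambda_i)^{-1}V_i$. Moreover
\begin{equation}\label{cov}
\psi_i^*\big(d(R+V)\cdot dU\big)=dr_i\cdot dU_i .
\end{equation}
Since $\|(\Lambda_i^t\Lambda_i)^{-1}\|\le\lam_i^{-2}$, the added term has $C^s$ norm at most $C_s|V|_s$, and
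\begin{equation}\label{prod}
\|dR\cdot dU\|_s\le C_s|U|_{s+1},\qquad\|dV\cdot dU\|_s\le C_s\big(|V|_{s+1}|U|_1+|V|_1|U|_{s+1}\big).
\end{equation}

The choice of $\mu$ is governed by the model surfaces $z=f_0(x)$. Write $\lam^{\pm\ep}$ for $\max(\lam^\ep,\lam^{-\ep})$.

\begin{lem}\label{liou}
For every $\mu\ge3$ outside a discrete set there is $\ep\in(0,1)$ with the following property. Let $T$ solve $\dv(T\,d(x,f_0))=0$ on $\R^2\setminus0$, and suppose that
\[
\|\tau_\lam^*T\|_{H^{-2}(B)}\le\lam^{-\mu}\lam^{\pm\ep}
\]
for all $\lam\in2^\Z$ and all discs $B$ of the cover of the annulus. Then $T=0$.
\end{lem}

\begin{pf}
Let $L$ be the operator of $f_0$, and put $\kappa=1/m+1/n$. Let $\mathcal B$ be the Banach space, with the supremum norm, of continuous functions on $\{f_0\ge1\}$ that tend to $0$ at infinity and solve $L\phi=0$ in $\{f_0>1\}$. Define $\Theta\phi=2^{-\kappa}\phi\circ\tau_2$ on $\mathcal B$. The weak maximum principle holds for $L$, because $L|x|^2>0$ away from $0$. Thus $\|\Theta\phi\|=2^{-\kappa}\max_{f_0=2}|\phi|$, and (\ref{scalar}) shows that $\Theta$ is compact. For $\mu$ outside a discrete set, and $\ep$ small, no point of its spectrum has modulus in $[2^{-\mu-\ep},2^{-\mu+\ep}]$.

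By part 3 of Proposition \ref{local}, $|\tau_\lam^*T|\le C\lam^{-\mu}\lam^{\pm\ep}$ on the annulus. Hence $|T|\le Cf_0^{-\mu+\ep+1/2}\le C|x|^{-3}$ on $\{f_0\ge1\}$. The rows of $\cof T$ are closed forms, and this decay forces their periods to vanish. The same is true of the closed form made of their decaying primitives. So $T=\cof D^2\phi$ on $\R^2\setminus0$, with a unique $\phi$ tending to $0$ at infinity. Integration along rays bounds $\phi$ on $\{f_0\ge1\}$ by a constant independent of $T$.

The tensor $\tau_\lam^*T$ has potential $\lam^{-\kappa}\phi\circ\tau_\lam$, and it satisfies the hypothesis up to the factor $\lam^{-\mu}\lam^{\pm\ep}$. Taking $\lam=2^j$, we obtain $\phi_j\in\mathcal B$, $j\in\Z$, with
\[
\Theta\phi_j=\phi_{j+1},\qquad\|\phi_j\|\le C2^{-\mu j+\ep|j|}.
\]
Split $\mathcal B$ into the spectral subspaces outside and inside the circle of radius $2^{-\mu}$. On the first, $\phi_i^+=\Theta^{-j}\phi_{i+j}^+\to0$ as $j\to\infty$. On the second, $\phi_i^-=\Theta^j\phi_{i-j}^-\to0$. So every $\phi_i$ is zero.
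\end{pf}

We call $\mu$ \emph{admissible} if Lemma \ref{liou} applies at every $p\in P$.

\begin{prop}\label{solve}
Let $\mu$ be admissible. There are $N\ge4$ and $\eta\in(0,1)$ such that, if $V\in\E$, $|V|_N\le\eta$, and $R+V$ has nonnegative curvature on $M\setminus P$, then for every $F\in\F$ there is $U\in\E$ with $2\,d(R+V)\cdot dU=F$ and
\begin{equation}\label{tame}
|U|_s\le C_s\big(\|F\|_{s+N}+(1+|V|_{s+N})\|F\|_N\big)\qquad\text{for all } s\ge0 .
\end{equation}
The constants do not depend on $V$ or $F$. The same holds with $M'$ in place of $M$.
\end{prop}

\begin{pf}
For small $\eta$ the extension of $R+V$ has positive curvature in the parts of the charts outside $M$. Since $f_\lam\to f_0$, every $r_i$ is close to one of finitely many graphs. So Proposition \ref{local} applies to all the $r_i$ with uniform constants.

Let $T$ be smooth with compact support in $\om\setminus P$. Put $T_i=\psi_i^*T$ and $G_i=\dv(T_i\,dr_i)$, and
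\[
t_i=\lam_i^\mu\|T_i\|_{H^{-2}(B_i)},\qquad y_i=\lam_i^\mu\|G_i\|_{L^2(2B_i)} .
\]
Part 2 of Proposition \ref{local} and the partition of unity give
\begin{equation}\label{gain}
\lam_i^\mu\|T_i\|_{H^{-2+\ep_0}(B_i)}\le C\Big(y_i+\sum_{j\sim i}t_j\Big),
\end{equation}
the sum being over the charts that meet the $i$-th one. For $\lam'\in2^\Z$ put $w_i=1/(\lam_i/\lam')^{\pm\ep}$. We claim that, if $\eta$ is small enough,
\begin{equation}\label{dual}
\sup_iw_it_i\le C\sup_iw_iy_i ,
\end{equation}
with $C$ independent of $T$, $V$ and $\lam'$.

If not, there are sequences $T^\nu$, $V^\nu$, $\lam'_\nu$ with $|V^\nu|_N\to0$ for which the ratio of the right side of (\ref{dual}) to the left side tends to $0$. Let the left side be attained at $i_\nu$, and normalize $T^\nu$ so that $t_{i_\nu}=1$. Then
\[
t_j\le(\lam_j/\lam_{i_\nu})^{\pm\ep},\qquad y_j\le o(1)\,(\lam_j/\lam_{i_\nu})^{\pm\ep}\qquad\text{for all }j .
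\]
After passing to a subsequence there are two cases.

Suppose first that $i_\nu$ is constant. By (\ref{gain}) and Rellich's theorem, a subsequence of $T^\nu$ converges in $H^{-2}(B_j)$ for every $j$. The limit $T$ is a nonzero solution of $\dv(T\,dR)=0$ on the connected open set $\bigcup\psi_j(B_j)$. It is smooth and vanishes outside $\ov\om$. This contradicts Proposition \ref{ucp}.

Otherwise $\lam_{i_\nu}\to0$, and the charts $i_\nu$ belong to one planar point and one disc $B$. By (\ref{gain}) again, a subsequence of $\lam_{i_\nu}^\mu\tau_{\lam_{i_\nu}}^*T^\nu$ converges in $H^{-2}_{\rm loc}(\R^2\setminus0)$. The limit is nonzero on $B$. The rescaled immersions converge to $(x,f_0)$ in $C^N_{\rm loc}$, so the limit satisfies the hypotheses of Lemma \ref{liou}. This is again a contradiction, and (\ref{dual}) is proved.

Taking $\lam'=\lam_i$ in (\ref{dual}) gives $t_i\le C\sum_jy_j/(\lam_j/\lam_i)^{\pm\ep}$. The number of charts at each scale is bounded, so $\sum t_i\le C\sum y_i$. Consequently
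\[
|\langle T,F\rangle|\le\sum_i|\langle T,\chi_iF\rangle|\le C\|F\|_2\sum_i\lam_i^\mu\|G_i\|_{L^2(2B_i)} .
\]
By the Hahn--Banach theorem there are $u^i$ with $\|u^i\|_{L^2(2B_i)}\le C\lam_i^\mu\|F\|_2$ and $\langle T,F\rangle=-2\sum_i\int G_i\cdot u^i$ for all $T$. Let $U$ be the sum of the fields $(\Lambda_i^t)^{-1}u^i\circ\psi_i^{-1}$, each extended by zero. By (\ref{cov}), $2\,d(R+V)\cdot dU=F$ in $\om\setminus P$ in the sense of distributions. Also $\|U_i\|_{L^2(2B_i)}\le C\lam_i^\mu\|F\|_2$. Since $M\Subset\om$, part 1 of Proposition \ref{local} gives (\ref{tame}).
\end{pf}

\begin{prop}\label{kernel}
Let $\mu$ be admissible. Then $\E$ contains an infinite dimensional space $\mathcal U$ of infinitesimal bendings of $R$, no nonzero element of which is trivial on $S$.
\end{prop}

\begin{pf}
Choose small disjoint closed discs $D_1,D_2,\dots$ in ${\rm int}\,M'\setminus M$, where $K>0$. Solving an elliptic Dirichlet problem in (\ref{airy}), we get a nonzero solution $T^j$ of $\dv(T^jdR)=0$ on each $D_j$. Choose $F^j$, supported in a smaller disc inside $D_j$, with $\langle T^j,F^j\rangle\neq0$. Use Proposition \ref{solve} on $M'$ to solve $dR\cdot dU^j=F^j$. The restriction of $U^j$ to $M$ is an infinitesimal bending in $\E$.

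Suppose that a finite sum $U=\sum c_jU^j$ agrees on $S$ with a trivial field $U^0$. By Proposition \ref{ucp}, $U-U^0$ vanishes outside the smaller discs, and so near each $\pa D_j$. Integration by parts on $D_j$ gives
\[
c_j\langle T^j,F^j\rangle=\langle T^j,dR\cdot d(U-U^0)\rangle=0 .
\]
Hence every $c_j$ is zero, and we take for $\mathcal U$ the span of the $U^j$.
\end{pf}

Proposition \ref{solve} requires nonnegative curvature. The next lemma provides room to keep it during the iteration.

\begin{lem}\label{curv}
If $\mu$ is large enough, there are $\gamma\in\F$ and $c_0>0$ such that $g+\de\gamma+E$ is a metric of nonnegative curvature on $M\setminus P$ whenever $0\le\de\le c_0$, $E\in\F$ and $\|E\|_2\le c_0\de$.
\end{lem}

\begin{pf}
Choose a positive function $\rho$ on $\Sigma\setminus P$, equal to $f_0$ near each planar point, with finitely many critical points. A compactly supported diffeomorphism of the connected surface $\Sigma\setminus P$ moves these points out of $M$, so we may assume that there are none in $M$. Choose a metric $g_*$ on $\Sigma\setminus P$ equal to $f_0^{-2/m}dx_1^2+f_0^{-2/n}dx_2^2$ near each planar point. Put $\gamma=-\rho^\mu g_*$. In the charts, $\rho$ is comparable to $\lam_i$. The metric $g_*$, its inverse, and the derivatives of $g_*$ and $\log\rho$ are uniformly bounded, and $|\nabla\log\rho|$ is bounded below on $M$. In particular $\gamma\in\F$.

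In any coordinates, with $[ij,p]$ the Christoffel symbols of the first kind,
\[
\mathcal K(g):=K\det g=-\tfrac12\,\mathcal Cg+g^{pq}\big([12,p][12,q]-[11,p][22,q]\big).
\]
In the chart $\psi_i$ the derivatives of $g$ are bounded and $g\ge\lam_iI$. The Christoffel symbols of the second kind are also bounded. Indeed, for a graph they are $f_pf_{ij}/(1+|\nabla f|^2)$, and after the dilation they are $O(\lam^{2-2/m})$ or $O(\lam^{2-2/n})$. The first variation of the last term of $\mathcal K$ involves only these symbols. So, for a perturbation $H$ with $|H|\le\lam_i/2$, we have pointwise
\[
\mathcal K(g+H)=\mathcal K(g)-\tfrac12\,\mathcal CH+O(|H|+|\nabla H|)+O\big(\lam_i^{-3}(|H|+|\nabla H|)^2\big).
\]
For $H=\gamma$ the two linear terms add up to
\[
\tfrac12\,\rho^\mu\big(\mu^2(\cof g_*)(\nabla\log\rho,\nabla\log\rho)+O(\mu)\big),
\]
where the implied constant is independent of $\mu$. For each large $\mu$ this is at least $c\lam_i^\mu$, with $c=c(\mu)>0$. Hence
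\[
\mathcal K(g+\de\gamma+E)\ge\de\lam_i^\mu\big(c-Cc_0-C\de\lam_i^{\mu-3}\big)\ge0
\]
if $c_0$ is small.
\end{pf}

\section{Main Results}

\begin{theo}\label{main}
Let $R:\Sigma\to\R^3$ be a $C^\infty$ immersed surface of finite type with $K\ge0$. Let $S\subset\Sigma$ be a compact connected domain with nonempty smooth boundary, and let $k\in\Z^+$. There is an infinite dimensional space $\mathcal U$ of $C^k$ infinitesimal bendings of $S$, whose nonzero elements are nontrivial, with the following property. For each $U\in\mathcal U$ there are $t_0>0$ and a continuous curve of immersions $R_t\in C^k(S,\R^3)$, $|t|\le t_0$, such that
\[
dR_t^2=dR^2,\qquad R_0=R,\qquad R_t=R+tU+o(t)\ \text{ in } C^k(S).
\]
If $U\ne0$, then $R_t$ is not congruent to $R$ for small $t\neq0$. The maps $U$ and $R_t$ are $C^\infty$ outside the planar points. If $S$ has no planar point, one can take $k=\infty$.
\end{theo}

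Here two immersions are congruent if they differ by an isometry of $\R^3$. When $S$ is embedded, so is $R_t$ for small $t$. Thus every $C^k$ neighborhood of $S$ contains surfaces that are isometric to $S$ itself and not congruent to it.

\vspace{.2cm}
\Rem{4.1}{The theorem assumes that the surface continues slightly beyond $\pa S$ with $K\ge0$. This is automatic if $K>0$ on $\pa S$. It cannot be omitted, since the outer half of a torus of revolution is infinitesimally rigid (see \cite[Remark 3.1]{Mez}).}

We record some cases in which the hypothesis of finite type is automatic.

\begin{coro}
The conclusions of Theorem \ref{main} hold for a compact connected surface $S$ with nonempty boundary and $K\ge0$ in each of the following cases.
\begin{enumerate}
\item[$1.$] $S$ is a domain in a real analytic closed convex surface.
\item[$2.$] $S$ is real analytic and $K>0$ on $\pa S$.
\item[$3.$] $S$ is $C^\infty$, the zeros of $K$ form a finite set $Z$ of interior points, and $K\ge c\,{\rm dist}(\cdot,Z)^A$ for some $c,A>0$.
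\end{enumerate}
\end{coro}

\begin{pf}
In the analytic case, a line with infinite contact lies locally in the surface. By analyticity and compactness it stays in the surface until it reaches a boundary point, and $K=0$ there. This is impossible in cases 1 and 2. In case 3, the inequality $|\det D^2f|\le C|D^2f(v,v)|$, for unit vectors $v$, gives (\ref{ft}).
\end{pf}

The second theorem shows what can happen when finite type fails at a single point.

\begin{theo}\label{counter}
Let $\omega$ be positive and nondecreasing on $(0,1]$, with $\omega(r)\to0$ as $r\to0$. There is a $C^\infty$ convex surface of revolution $z=f(|x|)$, with $K>0$ except at the planar point $x=0$, that has the following property. Every $C^1$ infinitesimal bending $U$, defined on a disc centered at $0$ and satisfying $|dU(x)-dU(0)|\le C\omega(|x|)$, is trivial.

In particular, for $\omega(r)=1/\log(e/r)$, no such disc has a nontrivial infinitesimal bending of class $C^{1,\alpha}$, for any $\alpha>0$.
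\end{theo}

\begin{pf}[Proof of Theorem \ref{main}]
We use Lemma \ref{collar}, and fix an admissible $\mu>1+k/2$ large enough for Lemma \ref{curv}. Let $\mathcal U$ be given by Proposition \ref{kernel}, and let $U\in\mathcal U$. Put
\[
\mathcal M(V)=d(R+V)^2-g=2\,dR\cdot dV+dV^2 .
\]
By (\ref{embed}), it is enough to find a continuous curve $V(t)$ in $\E$ with $\mathcal M(V(t))=0$ and $V(t)=tU+o(t)$ in $\E$.

Let $N$ and $\eta$ be as in Proposition \ref{solve}, and put $\ell=N+1$ and $s_0=25\ell$. Mollify each $\chi_iW$ in its chart at scale $1/\theta$, using a compactly supported kernel whose moments of orders $1,\dots,s_0$ vanish, and sum over $i$. This defines operators $\Pi_\theta$ on $\E$, strongly continuous in $\theta$ for large $\theta$, with
\begin{equation}\label{smooth}
|\Pi_\theta W|_{s+\ell}\le C_s\theta^\ell|W|_s,\qquad|W-\Pi_\theta W|_\ell\le C\theta^{-24\ell}|W|_{s_0}.
\end{equation}
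The norms $|\cdot|_s$ also satisfy the usual interpolation inequalities.

For $t$ in $I=\{0<|t|\le t_0\}$ put $\de_0=|t|^{3/2}$ and $\de_{j+1}=\de_j^{3/2}$. We construct continuous maps $V_j:I\to\E$ such that, with $b_{j,s}=1+|V_j|_{s+\ell}$,
\begin{equation}\label{ind}
\|\mathcal M(V_j)-\de_j\gamma\|_N\le c_0\de_j,\qquad\de_jb_{j,s_0}\le1,\qquad|V_j|_\ell\le\eta .
\end{equation}
All constants below are independent of $j$ and $t$, and $t_0$ is small in terms of finitely many of them.

To start, solve $2\,dR\cdot dU'=\gamma$ by Proposition \ref{solve}, and put $V_0=tU+\de_0U'$. Then $\mathcal M(V_0)-\de_0\gamma=dV_0^2=O(t^2)$, so (\ref{ind}) holds for $j=0$.

Suppose that $V_0,\dots,V_j$ have been constructed. By (\ref{ind}) and Lemma \ref{curv}, $R+V_j$ has nonnegative curvature. Put $F^j=\de_{j+1}\gamma-\mathcal M(V_j)$. By (\ref{ind}) and (\ref{prod}),
\[
\|F^j\|_N\le C\de_j,\qquad\|F^j\|_{s+N}\le C_sb_{j,s}.
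\]
For each $t$, Proposition \ref{solve} gives a field $Y_j\in\E$ with
\begin{equation}\label{step}
\begin{gathered}
\|2\,d(R+V_j)\cdot dY_j-F^j\|_N\le\de_j^2,\qquad|Y_j|_0\le C\de_j,\\
|Y_j|_s\le C_sb_{j,s}\qquad\text{for } s\le s_0+j+1/|t| .
\end{gathered}
\end{equation}
In fact the first norm is zero, and the last bound holds for all $s$. After doubling the constants, the field found for one value of $t$ therefore satisfies (\ref{step}) for all nearby values, since only finitely many conditions are involved. These conditions are convex in $Y_j$. A partition of unity on $I$ then gives a continuous map $Y_j:I\to\E$ satisfying (\ref{step}).

Let $\theta=\de_j^{-1/(8\ell)}$, $W_j=\Pi_\theta Y_j$ and $V_{j+1}=V_j+W_j$. By (\ref{smooth}) and (\ref{step}),
\begin{equation}\label{growth}
|W_j|_\ell\le C\de_j^{7/8},\qquad\de_{j+1}b_{j+1,s}\le C_s\de_j^{3/8}\,\de_jb_{j,s}\quad\text{for } s\le s_0+j+1/|t| .
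\end{equation}
Since $|V_0|_\ell+C\sum\de_j^{7/8}=O(t_0)$, this gives the last two inequalities of (\ref{ind}) for $j+1$. For the first one, write
\[
\mathcal M(V_{j+1})-\de_{j+1}\gamma=\big(2\,d(R+V_j)\cdot dY_j-F^j\big)+2\,d(R+V_j)\cdot d(W_j-Y_j)+dW_j^2 .
\]
The norm $\|\cdot\|_N$ of the right side is at most
\[
\de_j^2+C\de_j^3\de_j^{-1}+C\de_j^{7/4}\le c_0\de_{j+1}.
\]
This completes the induction.

Now fix $s\ge1$. The second inequality of (\ref{growth}) holds for all $j$ if $|t|\le1/s$, and for all $t$ if $j\ge s$. For $j\le s$, the function $b_{j,s}$ is bounded on $\{1/s\le|t|\le t_0\}$ by continuity. Hence $\de_jb_{j,s}$ is bounded uniformly in $j$ and $t$, and so $|W_j|_s\le C_s\de_j^{-3/2}$. We also have $|W_j|_0\le C\de_j$. Interpolation gives
\[
|W_j|_s\le C_s|W_j|_0^{19/20}|W_j|_{20s}^{1/20}\le C_s\de_j^{7/8}\qquad\text{for every } s .
\]
Therefore $V_j$ converges in $\E$, uniformly on $I$, to a continuous curve $V(t)$ with
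\[
\mathcal M(V(t))=0,\qquad|V(t)-tU|_s\le C_s|t|^{21/16}\quad\text{for every } s .
\]
We set $V(0)=0$ and $R_t=R+V(t)$. As all the norms $|\cdot|_s$ are controlled, the statements about $C^\infty$ regularity follow.

Finally, suppose that $R_t=Q_tR+c_t$ on $S$, with $Q_t$ orthogonal, along a sequence $t\to0$. The surface $S$ does not lie in a plane, so $(Q_t-I)/t$ and $c_t/t$ converge. The first limit is skew symmetric. Thus $U$ is trivial on $S$, and $U=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{counter}]
The surface will be almost conical on long ranges of scales. Choose $r_j\in(0,1]$, $j\ge1$, with $r_{j+1}\le r_j/4$ and $\omega(r_j)\le e^{-j^2}$. Choose smooth functions $\beta_j\ge0$ and $\tilde\beta_j\ge0$ on $\R$, positive exactly on $(r_j/2,r_j)$ and on $(3r_{j+1}/4,3r_j/4)$ respectively. Take them so small that their $C^j$ norms are at most $2^{-j}$ and
\[
\log(r_j/r_{j+1})\int\tilde\beta_j\le\int\beta_{j+1}.
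\]
Define $p$ and $f$ by
\[
p'=\sum_j(\beta_j+\tilde\beta_j),\qquad f'=p,\qquad p(0)=f(0)=0 .
\]
Then $f$ is smooth and vanishes to infinite order at $0$, and $f',f''>0$ on $(0,r_1)$. So the graph of $f(|x|)$ over $|x|\le r_1/2$ is smooth and convex, with $K>0$ for $x\ne0$.

Put $q(r)=\int_0^rsp'(s)\,ds\le rp(r)$. On $[r_{j+1},r_j/2]$ we have
\[
q(r)\le r_{j+1}p(r_{j+1})+r\int\tilde\beta_j,\qquad p(r)\ge p(r_{j+1})\ge\int\beta_{j+1}.
\]
So the integral of $q/(r^2p)$ over this interval is at most $2$. Over $[r_j/2,r_j]$ it is at most $\log2$. Hence
\begin{equation}\label{slow}
\int_{r_j}^{r_1}\frac{q(r)}{r^2p(r)}\,dr\le3j .
\end{equation}

Let $U=(u_1,u_2,\zeta)$ be as in the statement. After subtracting a trivial field, $\zeta(0)=0$ and $\nabla\zeta(0)=0$, and the original bound gives $|\nabla\zeta(x)|\le C\omega(|x|)$. The function $\zeta$ solves $L\zeta=0$, so it is smooth for $x\neq0$. In polar coordinates,
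\[
p\,\zeta_{rr}+p'\big(\zeta_r+r^{-1}\zeta_{\vartheta\vartheta}\big)=0 .
\]
Write the $n$-th Fourier coefficient of $\zeta$ as $r\,v(r)$. Then
\begin{equation}\label{ode}
(r^2p\,v')'=(n^2-1)\,r\,p'\,v,
\end{equation}
and $|v|+|rv'|\le C\omega(r)$. Put $v^*(r)=\sup_{(0,r]}|v|$. Integrating (\ref{ode}) from $0$ gives $|v'|\le|n^2-1|\,v^*q/(r^2p)$. By Gronwall's inequality and (\ref{slow}), for fixed $r$ and large $j$,
\[
v^*(r)\le v^*(r_j)\,e^{3j|n^2-1|}\le Ce^{-j^2+3j|n^2-1|}.
\]
Letting $j\to\infty$ gives $v=0$. This holds for all $n$, so $\zeta=0$. Then (\ref{strain}) shows that $U$ is trivial.
\end{pf}

\Rem{4.2}{In the presence of planar points Theorem \ref{main} fails for $k=\infty$, even for polynomial graphs. This is known (see \cite{EU}, \cite{Us}, \cite{Sab2}), and it can be checked directly for $z=|x|^{10}$. There (\ref{ode}) shows that the $n$-th Fourier coefficient of a bounded solution $\zeta$ is a multiple of $r^\alpha$, where $\alpha\ge0$ and $\alpha(\alpha+8)=9n^2$. If $\zeta$ is $C^\infty$ and this coefficient is not zero, then $\alpha$ is an integer. The equation $(\alpha+4-3n)(\alpha+4+3n)=16$ then forces $\alpha=|n|\le1$. So $\zeta$ is affine and the field is trivial.}

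\Rem{4.3}{Two questions about surfaces of infinite type are not settled here. Theorem \ref{counter} does not decide whether they always have nontrivial infinitesimal bendings that are merely $C^1$. It also excludes only those bendings in $C^2$ that have a nontrivial derivative in $t$ at $t=0$, and says nothing about the others.}

\begin{thebibliography}{99}
\bibitem{LM} B. de Lessa Victor and A. Meziani, \emph{Infinitesimal bendings for classes of two dimensional surfaces}, arXiv:2111.11494.
\bibitem{Ef} N. V. Efimov, \emph{Qualitative problems of the theory of deformation of surfaces}, Uspehi Matem. Nauk 3 (1948), no. 2, 47--158.
\bibitem{EU} N. V. Efimov and Z. D. Usmanov, \emph{Infinitesimal bending of a surface with a point of flatness}, Dokl. Akad. Nauk SSSR 208 (1973), 28--31.
\bibitem{Ha} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.
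\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{Is} T. G. Isanov, \emph{Extension of infinitesimal bendings of surfaces of positive curvature}, Siberian Math. J. 20 (1979), 894--899.
\bibitem{KN} J. J. Kohn and L. Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. 20 (1967), 797--872.
\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{Lin} C.-S. Lin, \emph{The local isometric embedding in $\R^3$ of $2$-dimensional Riemannian manifolds with nonnegative curvature}, J. Differential Geom. 21 (1985), 213--230.
\bibitem{Mez} A. Meziani, \emph{Nonrigidity of a class of two dimensional surfaces with positive curvature and planar points}, Proc. Amer. Math. Soc. 141 (2013), 2137--2143; arXiv:0910.0572.
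\bibitem{Mo} J. Moser, \emph{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. USA 47 (1961), 1824--1831.
\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second order equations with nonnegative characteristic form}, Plenum Press, 1973.
\bibitem{Po} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973.
\bibitem{Sab1} I. Kh. Sabitov, \emph{Local theory of bendings of surfaces}, in Geometry III, Encyclopaedia Math. Sci. 48, Springer, 1992.
\bibitem{Sab2} I. Kh. Sabitov, \emph{Infinitesimal and global rigidity and inflexibility of surfaces of revolution with flattening at the poles}, Sb. Math. 204 (2013), 1516--1547.
\bibitem{Sch} H. Schulz, \emph{Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms}, Indiana Univ. Math. J. 40 (1991), 1267--1275.
\bibitem{Us} Z. D. Usmanov, \emph{On Efimov surfaces that are rigid `in the small'}, Sb. Math. 187 (1996), 903--915.
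\bibitem{Wa} K. Watanabe, \emph{Sur l'unicit\'e du prolongement des solutions des \'equations elliptiques d\'eg\'en\'er\'ees}, T\^ohoku Math. J. 34 (1982), 239--249.
\end{thebibliography}

\end{document}
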